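\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\al{\alpha}\def\de{\delta}\def\ep{\epsilon}\def\et{\eta}
\def\ka{\kappa}\def\la{\lambda}\def\rh{\rho}\def\si{\sigma}
\def\ta{\tau}\def\vh{\varphi}\def\om{\omega}\def\Si{\Sigma}
\def\N{\mathbb{N}}\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}\def\fN{\mathfrak{N}}
\def\oN{\overline{N}}\def\uN{\underline{N}}
\let\on=\operatorname
\def\supp{\on{supp}}

\title[A two-point extension theorem]{A two-point extension theorem for jets of controlled growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
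We determine the exact trace of every ultradifferentiable class, defined by a weight sequence or a weight matrix, on every closed subset of $\R^n$. A jet extends within the class if and only if its restrictions to two-point subsets extend with uniform bounds. Equivalently, its iterated Taylor polynomials satisfy explicit inequalities of Whitney type. No growth or regularity condition is imposed on the log-convex weights, and the constants depend only on $n$. We also prove that all closed sets admit continuous linear extension operators as soon as a point does. For Denjoy--Carleman classes, of Beurling and of Roumieu type, we decide for every weight and every closed set whether such an operator exists.
\end{abstract}

\maketitle

\section{Introduction}

By Whitney's theorem \cite{W}, Taylor's formula is the only obstruction to extending a jet on a closed set $E\subseteq\R^n$ to a smooth function. This is no longer so when bounds on the derivatives are prescribed. Let $N=(N_k)$ be a positive sequence whose quotients $\nu_k=N_k/N_{k-1}$ increase to infinity, and let $\cB^{\{N\}}(\R^n)$ consist of the smooth $f$ with $|D^kf|\le A\rh^kN_k$ for some $A,\rh>0$ and all $k$. The jet $F=(F^k)=(D^kf|_E)$ of such a function satisfies
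\begin{gather}
|F^p(a)|\le A\rh^pN_p,\quad p\in\N,\ a\in E, \label{W1}\\
|F^j(b)-D^jT^{p-1}_aF(b)|\le A\rh^pN_p\frac{|b-a|^{p-j}}{(p-j)!},\quad 0\le j<p,\ a,b\in E, \label{W2}
\end{gather}
where $T^p_aF$ is the Taylor polynomial. In general these conditions are not sufficient. The problem treated in this paper is to find out \emph{precisely which jets on $E$ have an extension in $\cB^{\{N\}}(\R^n)$, and whether the extension can be made by a continuous linear operator.}

Most earlier work either identifies classes for which \eqref{W1} and \eqref{W2} suffice, or accepts a loss of regularity. Bruna \cite{Bruna} proved sufficiency if $N_k/k!$ is log-convex, $N$ has moderate growth, and $N$ is \emph{strongly non-quasianalytic}, that is,
\begin{equation}\label{snq}
\sup_{k\ge1}\frac{\nu_k}{k}\sum_{j\ge k}\frac1{\nu_j}<\infty.
\end{equation}
The analogue for weight functions is due to Bonet, Braun, Meise, and Taylor \cite{BBMT}. When \eqref{snq} fails, the theorems of Chaumat and Chollet \cite{CC}, Langenbruch \cite{L94}, Rainer and Schindl \cite{RS17,RS19,RS20}, and Rainer \cite{R21} extend jets which satisfy \eqref{W1} and \eqref{W2} for a suitable smaller weight. They exhibit subspaces of the trace, but do not describe the trace itself. The descriptions known to us in that case concern a single point and regular weights; see Carleson \cite{Ca}, Ehrenpreis \cite{Eh}, and Kiro \cite{Ki}.

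Our main result, Theorem \ref{main}, describes the trace for all $N$ and all $E$. It contains a finiteness principle, in the spirit of those of Brudnyi and Shvartsman \cite{BS} and Fefferman \cite{Fe} for finite smoothness:
\begin{quote}
\emph{Suppose that, for any two points $a,b\in E$, some smooth function with $|D^kf|\le N_k$ for all $k$ has the jet $F$ at $a$ and at $b$. Then some smooth function with $|D^kf|\le C^{k+1}N_k$ for all $k$ has the jet $F$ on all of $E$. The constant $C$ depends only on $n$.}
\end{quote}
It also contains an intrinsic criterion. Start with $T^q_aF$, move its center by at most $1/\nu_q$, and discard the terms of degree $q$. Then move by at most $1/\nu_{q-1}$, discard the terms of degree $q-1$, and so on. A jet extends if and only if these \emph{iterated Taylor polynomials} obey inequalities like \eqref{W1} and \eqref{W2}; see Definition \ref{def:norm}. Both descriptions carry over to the Roumieu and Beurling classes of arbitrary weight matrices (Theorem \ref{matrix}), and hence to all Braun--Meise--Taylor classes.

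The existence of extension operators is the last part of Question 1.1 in the survey \cite{R22}. On spaces of Whitney jets it was studied by Petzsche \cite{P} for a point, and by Langenbruch for convex sets \cite{L94} and in the Roumieu case \cite{L88}, where operators usually fail to exist. Operators on arbitrary closed sets are known in the Beurling case under Bruna's hypotheses (see \cite{R22}) and, by Franken \cite{Fr}, for those strong weight functions for which Meise and Taylor \cite{MT} had found an operator on a point.

We show in Theorem \ref{point} that the passage from a point to all closed sets is valid for every non-quasianalytic weight matrix, in both the Beurling and the Roumieu case. For a single non-quasianalytic sequence $N$ and any closed set $\emptyset\ne E\ne\R^n$, Theorem \ref{char} gives a complete answer, which turns out not to depend on $E$. In the Beurling case the trace on $E$ admits an extension operator if and only if \eqref{snq} holds. In the Roumieu case it does if and only if \eqref{snq} holds and
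\begin{equation}\label{rapid}
\forall K\ge1\ \exists\si\ge1\ \forall k\ge 1\ \forall\, 0\le j\le k:\quad K^kN_k\le\si^{j+1}N_j\,\nu_k^{k-j}.
\end{equation}

Several ingredients are classical. Steps of length $1/\nu_k$ come from the proofs of the Denjoy--Carleman theorem by Bang \cite{Bang} and Cohen \cite{Co}. Gluing extensions from points is Bruna's strategy \cite{Bruna}, and letting the degree of a polynomial grow near $E$ is Dyn'kin's \cite{Dy}. The quantity $k/\nu_k+\sum_{j>k}1/\nu_j$, which underlies the descendant of \cite{P,RS17}, will be our length scale. Our proofs need no regularity because at this scale the decay of flat functions cancels the growth of cut-off functions for each order of differentiation separately; compare \eqref{product} with Lemmas \ref{flat} and \ref{moll}.

\section{Weights}

\subsection{Weight sequences}

A \emph{weight sequence} is a sequence $N_k=\nu_1\cdots\nu_k$, $N_0=1$, with $0<\nu_1\le\nu_2\le\cdots\to\infty$. It is \emph{non-quasianalytic} if $\sum_k1/\nu_k<\infty$. We do not require $\nu_1\ge1$, so that $N[\rh]:=(\rh^kN_k)_k$ is a weight sequence for each $\rh>0$.

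As in \cite{RS17}, a \emph{weight matrix} $\fN$ is a non-empty family of weight sequences any two of which are pointwise comparable. We call it non-quasianalytic if all its members are. The map $N\mapsto\sum_k2^{-k}\arctan N_k$ embeds the ordered set $\fN$ in $\R$. Hence $\fN$ contains an increasing cofinal sequence and a decreasing coinitial sequence.

\subsection{Associated functions}

For $\la>0$ put
\begin{gather*}
\Si(\la):=|\{k\ge1:\nu_k\le\la\}|,\qquad \om(\la):=\int_0^\la\frac{\Si(t)}t\,dt=\log\max_k\frac{\la^k}{N_k},\\
\ta(\la):=\sum_{k\ge1}\frac1{\max(\la,\nu_k)}=\int_\la^\infty\frac{\Si(t)}{t^2}\,dt,\qquad \ka(\la):=\la\ta(\la)\ge\Si(\la).
\end{gather*}
The maximum is attained at $k=\Si(\la)$. A subscript indicates the sequence when it is not $N$. If $N$ is quasianalytic, then $\ta\equiv\infty$. Otherwise $\ta$ is continuous and decreases strictly to $0$ on $[\nu_1,\infty)$.

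Condition \eqref{snq} is equivalent to
\begin{equation}\label{snq2}
\exists A_0\ge1\ \forall\la\ge\nu_1:\quad\ka(\la)\le A_0\Si(\la).
\end{equation}
Indeed, for $p=\Si(\la)$ we have $\ka(\la)\le p+\nu_{p+1}\sum_{j>p}1/\nu_j$. Conversely, if $\nu_k>\nu_1$, then letting $\la\uparrow\nu_k$ in \eqref{snq2} gives $\nu_k\sum_{j\ge k}1/\nu_j\le\ka(\nu_k)\le A_0k$.

\subsection{Truncated sequences}

We shall work with the two sequences
\[
\oN_k(\la):=\prod_{j=1}^k\max(\la,\nu_j),\qquad
\uN_k(\la):=e^{-\om(\la)}\oN_k(\la)=N_k\prod_{j>k}\min\Big(1,\frac{\nu_j}\la\Big).
\]
Both equal $N_k$ for $\la\le\nu_1$. The first increases with $\la$, and the second decreases to $0$ as $\la\to\infty$. With $p=\Si(\la)$,
\begin{equation}\label{under}
\uN_k(\la)=N_p\la^{k-p}\ \text{ for }k\le p,\qquad \uN_k(\la)=N_k\ge N_p\la^{k-p}\ \text{ for }k\ge p.
\end{equation}
Since $\oN(\la)$ is log-convex,
\begin{equation}\label{product}
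\oN_j(\la)\oN_k(\la)\le\oN_{j+k}(\la),\qquad \oN_j(\la)\uN_k(\la)\le\uN_{j+k}(\la)\le N_{j+k}.
\end{equation}

\section{Spaces of functions and jets}

Functions are complex valued, and $|D^kf(x)|$ is the norm of $D^kf(x)$ as a $k$-linear form on Euclidean space. It lies between $\max_{|\al|=k}|\partial^\al f(x)|$ and $n^{k/2}$ times this number. Throughout, $E\subseteq\R^n$ is closed and non-empty, and $d(x):=\on{dist}(x,E)$. The letter $C$ without subscript denotes constants which depend only on $n$, and
\[
\ep:=2^{-8}.
\]
We often use the inequality $r^m/m!\le s^{-m}e^{sr}$ for $r\ge0$, $s>0$.

\subsection{Ultradifferentiable functions}

Let $\cB^N_\rh(\R^n)$ be the Banach space of smooth functions with
\[
\|f\|^N_\rh:=\sup_{k\in\N,\ x\in\R^n}\frac{|D^kf(x)|}{\rh^kN_k}<\infty.
\]
The \emph{Roumieu class} $\cB^{\{\fN\}}(\R^n)$ is the inductive limit of these spaces over $N\in\fN$ and $\rh>0$. The \emph{Beurling class} $\cB^{(\fN)}(\R^n)$ is their projective limit. The symbol $\cB^{[\fN]}$ stands for either one, and we write $\cB^{[N]}$ if $\fN=\{N\}$. The classes defined by weight functions are of this form \cite{RS14}.

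By Grothendieck's factorization theorem \cite[Theorem 24.33]{MV}, a linear self-map of a Roumieu class is continuous if and only if it maps each Banach step boundedly into some Banach step.

\subsection{Jets and traces}

A \emph{jet} $F=(F^k)_{k\in\N}$ on $E$ assigns to each $a\in E$ symmetric $k$-linear forms $F^k(a)$. No continuity is assumed. We set $T^p_aF(x):=\sum_{k\le p}F^k(a)(x-a)^k/k!$ and $j^\infty_Ef:=(D^kf|_E)_k$. The jets satisfying \eqref{W1} and \eqref{W2} form a Banach space $\cB^N_\rh(E)$. The limits of these spaces are the spaces $\cB^{[N]}(E)$ of \emph{Whitney jets}. The \emph{trace norm} of $F$ on a subset $S\subseteq E$ is
\[
\|F\|^N_{S,\rh}:=\inf\{\|f\|^N_\rh: j^\infty_Sf=F|_S\}\in[0,\infty].
\]
The \emph{trace space} $j^\infty_E\cB^{[\fN]}(\R^n)$ carries the quotient topology. An \emph{extension operator of class $\cB^{[\fN]}$ on $E$} is a continuous linear right inverse of $j^\infty_E$ from the trace space to $\cB^{[\fN]}(\R^n)$. It exists if and only if the ideal of functions flat on $E$ is complemented.

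\subsection{Iterated Taylor polynomials}

\begin{definition}[Chain]
An \emph{$N$-chain of order $p\in\N$} is a sequence $c=(x_q,x_{q-1},\dots,x_p)$ in $\R^n$, where $q\ge p$, such that
\[
x_q\in E\quad\text{and}\quad|x_k-x_{k-1}|\le1/\nu_k\ \text{ for }p<k\le q.
\]
It \emph{starts} at $x_q$ and \emph{ends} at $x_p$. The \emph{iterated Taylor polynomial} of a jet $F$ along $c$ is
\[
T_cF:=T^p_{x_p}T^{p+1}_{x_{p+1}}\cdots T^q_{x_q}F.
\]
\end{definition}

The polynomial $T_cF$ has degree at most $p$ and depends only on $F^0(x_q),\dots,F^q(x_q)$. The chains of order $p$ starting at $a$ end precisely at the points $z$ with
\begin{equation}\label{reach}
|z-a|<\sum_{k>p}1/\nu_k.
\end{equation}

\begin{definition}[Chain conditions]\label{def:norm}
Let $[F]^N\in[0,\infty]$ be the least $A$ such that, for all $p$ and all $N$-chains $c,c'$ of order $p$, with ends $z,z'$,
\begin{gather}
|D^pT_cF|\le AN_p,\label{C1}\\
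|D^j(T_cF-T_{c'}F)(z')|\le AN_p\Big(\frac{|z-z'|^{p-j}}{(p-j)!}+\frac1{(2\nu_{p+1})^{p-j}}\Big),\quad0\le j<p.\label{C2}
\end{gather}
For $\rh>0$ we set $[F]^N_\rh:=[F]^{N[\rh]}$.
\end{definition}

The next lemma is Taylor's formula along a chain. The induction is modeled on that of Bang and Cohen; cf.\ \cite[Section 3]{R22}.

\begin{lemma}\label{taylor}
Let $\|f\|^N_\ep\le1$, let $c$ be an $N$-chain of order $p$ with end $z$, and put $\de:=1/(6\nu_{p+1})$. Then, for $0\le j\le p$ and $y\in\R^n$,
\begin{align}
|D^j(f-T_cf)(z)|&\le\ep^pN_p\,\de^{p-j},\label{t1}\\
|D^j(f-T_cf)(y)|&\le3\ep^pN_p\sum_{i=0}^{p-j}\de^{p-j-i}\frac{|y-z|^i}{i!}.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
If \eqref{t1} holds, then the constant $D^pT_cf$ has norm at most $2\ep^pN_p$. So $|D^p(f-T_cf)|\le3\ep^pN_p$ on $\R^n$, and Taylor's formula at $z$ gives \eqref{t2}.

For a chain with one element \eqref{t1} is trivial. Assume it for $c$, and prolong $c$ to a chain $c'$ of order $p-1$ by a point $y$ with $|y-z|\le1/\nu_p$. For $j\le p-1$ the $j$-th derivatives of $T_{c'}f$ and $T_cf$ agree at $y$. With $\de':=1/(6\nu_p)\ge\de$, estimate \eqref{t2} yields
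\[
|D^j(f-T_{c'}f)(y)|\le3e^6\ep^pN_p(\de')^{p-j}=\tfrac12e^6\ep\cdot\ep^{p-1}N_{p-1}(\de')^{p-1-j}.
\]
As $e^6\ep<2$, this is \eqref{t1} for $c'$.
\end{proof}

\begin{lemma}\label{flat}
Let $\|u\|^N_\ep\le1$ and let $u$ be flat at $a$. Then, for all $\la>0$ and $j\in\N$,
\[
|D^ju(x)|\le2^{-\Si(\la)}\uN_j(\la)\quad\text{ if }|x-a|\le\ta(\la).
\]
\end{lemma}

\begin{proof}
Put $p=\Si(\la)$. For $j\ge p$ the assertion follows from \eqref{under}. Let $j<p$. By continuity we may assume $|x-a|<\ta(\la)=p/\la+\sum_{k>p}1/\nu_k$. By \eqref{reach} there is a chain $c$ of order $p$ from $a$ to a point $z$ with $|x-z|\le p/\la$. We have $T_cu=0$ and $\nu_{p+1}>\la$. So \eqref{t1}, the bound $|D^pu|\le\ep^pN_p$, and Taylor's formula give
\[
|D^ju(x)|\le\ep^pN_p\sum_{i=0}^{p-j}\la^{j+i-p}\frac{(p/\la)^i}{i!}\le(e\ep)^pN_p\la^{j-p}.\qedhere
\]
\end{proof}

\section{Cut-off functions and gluing}

\subsection{Two kernels}

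The first kernel is the standard one of \cite[Theorem 1.3.5]{H}.

\begin{lemma}\label{moll}
Let $N$ be non-quasianalytic and $\la,r>0$. There is a probability measure $\theta=\theta(N,\la,r)$ supported in $\{|x|\le r\}$ such that, for every bounded Borel function $v$, the function $\theta*v$ is smooth and
\[
|D^k(\theta*v)|\le\Big(\frac{n\ta(\la)}r\Big)^k\oN_k(\la)\sup|v|,\quad k\in\N.
\]
\end{lemma}

\begin{proof}
Let $a_j:=r/(\sqrt n\,\ta(\la)\max(\la,\nu_j))$, so that $\sum_{j\ge1}a_j=r/\sqrt n$. Let $\theta$ be the convolution of the uniform distributions on the cubes $[-a_j,a_j]^n$. A first order partial derivative of the $j$-th factor is a measure of total variation $1/a_j$. Putting one derivative on each of the first $k$ factors, we get $|\partial^\al(\theta*v)|\le\sup|v|/(a_1\cdots a_k)$ for $|\al|=k$.
\end{proof}

Countably many such measures with summable radii can be convolved. The result is supported in the ball whose radius is the sum of the radii, and \emph{it satisfies the estimate of each of its factors}.

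\begin{lemma}\label{sinc}
For $a>0$ and an even integer $M\ge2$, let $s_{M,a}(x):=\prod_{l=1}^n\big(\frac{\sin ax_l}{ax_l}\big)^M$. Then $s_{M,a}\ge0$, $\int s_{M,a}\ge(a\sqrt M)^{-n}$, and
\[
|D^ks_{M,a}(x)|\le(\sqrt n\,aM)^k\prod_{l=1}^n\min\Big(1,\frac2{a|x_l|}\Big)^M.
\]
\end{lemma}

\begin{proof}
Write $\frac{\sin t}t=\frac12\int_{-1}^1e^{it\xi}d\xi$. Differentiating and integrating by parts once, we see that this function and all its derivatives are bounded by $\min(1,2/|t|)$. Now apply the Leibniz rule. For the integral use that $(\frac{\sin t}t)^M\ge(1-t^2/6)^M\ge5/6$ if $|t|\le M^{-1/2}$.
\end{proof}

\subsection{Gluing along layers}

Let $r_i=2^{-i}r_0$ and $U_i:=\{d<r_i\}$ for $i\in\N$. We consider smooth functions of the form
\begin{equation}\label{chi}
\chi_i=\theta_i*\mathbf 1_{\{d\le3r_i/4\}},
\end{equation}
where $\theta_i$ is a probability measure supported in $\{|x|\le r_i/8\}$. Thus $\chi_i=1$ on $\{d\le5r_i/8\}$ and $\supp\chi_i\subseteq\{d\le7r_i/8\}$.

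\begin{lemma}\label{layers}
Let $g_{-1}=0$, and let $g_i\in C^\infty(\R^n)$ and $\la_i>0$, $i\in\N$, be such that on $U_i$, for all $k$,
\begin{gather*}
|D^k\chi_i|\le B^k\oN_k(\la_i),\qquad|D^kg_i|\le AB^kN_k,\\
|D^k(g_i-g_{i-1})|\le AB^k\uN_k(\la_i).
\end{gather*}
Assume that $D^kg_i\to F^k$ pointwise on $E$ for each $k$. Then $f:=\sum_i\chi_i(g_i-g_{i-1})$ converges in $C^\infty(\R^n)$, $j^\infty_Ef=F$, and $\|f\|^N_{2B}\le2A$.
\end{lemma}

\begin{proof}
Let $f_m$ be the sum over $i\le m$. It is supported in $U_0$. Given $x\in U_0$, let $i\le m$ be maximal with $x\in U_i$. Near $x$ we have $f_m=g_{i-1}+\chi_i(g_i-g_{i-1})$. So the Leibniz rule and \eqref{product} give $\|f_m\|^N_{2B}\le2A$. The sequence $(f_m)$ is locally stationary off $E$, and $f_m=g_m$ near $E$. Hence it converges pointwise, and the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\subsection{One partition of unity for countably many weights}

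A family $(f_a)_{a\in E}$ of smooth functions is called \emph{$N$-coherent with constant $A$} if $\|f_a\|^N_1\le A$ for all $a$ and
\[
|D^k(f_a-f_b)(x)|\le A\uN_k(\la)\quad\text{ whenever }\la\ge\nu_1\text{ and }|x-a|,|x-b|\le\ta(\la).
\]

\begin{proposition}[Gluing operator]\label{glue}
Let $L^1,L^2,\dots$ be non-quasianalytic weight sequences. There are constants $C_m$ and a linear map $G$, defined on the span of the families which are $L^m$-coherent for some $m$, with the following property. If $(f_a)_{a\in E}$ is $L^m$-coherent with constant $A$, then $f=G((f_a))$ has the same jet as $f_a$ at each $a\in E$, and
\[
\|f\|^{L^m}_{C2^m}\le C_mA.
\]
\end{proposition}

\begin{proof}
Put $r_i=2^{-i}$. Let $\la_{i,m}$ be the least $\la\ge L^m_1$ with $\ta_{L^m}(\la)\le6r_i$. Let $\theta_i$ be the convolution of the measures $\theta(L^m,\la_{i,m},2^{-m}r_i/8)$, $m\ge1$, and define $\chi_i$ by \eqref{chi}. For each $i$, tile $\R^n$ by a grid of half-open cubes $Q$ of diameter $r_i$, and choose $a_Q\in E$ nearest to $Q$. The functions $\vh_{i,Q}:=\theta_i*\mathbf 1_Q$ form a partition of unity, and each point lies in at most $C$ of their supports. We set $g_{-1}:=0$ and
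\[
g_i:=\sum_Q\vh_{i,Q}f_{a_Q},\qquad G((f_a)):=\sum_{i\ge0}\chi_i(g_i-g_{i-1}).
\]
These formulas are linear and do not involve $m$.

Now fix $m$, write $N=L^m$ and $\la_i=\la_{i,m}$, and let $(f_a)$ be $N$-coherent with constant $A$. The $\la_i$ increase to $\infty$. By Lemma \ref{moll}, the $k$-th derivatives of $\chi_i$ and $\vh_{i,Q}$ are bounded by $(48n2^m)^k\oN_k(\la_i)$.

Let $x\in U_i$, let $b\in E$ be nearest to $x$, and let $l\in\{i-1,i\}$, $l\ge0$. If $x\in\supp\vh_{l,Q}$, then $|x-a_Q|\le3r_l\le6r_i$. Consequently,
\[
|D^k(f_{a_Q}-f_b)(x)|\le2A\uN_k(\la_i),
\]
because either $\ta(\la_i)=6r_i$, or $\la_i=\nu_1$ and $\uN(\la_i)=N$. Since $g_l-f_b=\sum_Q\vh_{l,Q}(f_{a_Q}-f_b)$, we infer from \eqref{product} that
\[
|D^k(g_l-f_b)(x)|\le CA(C2^m)^k\uN_k(\la_i).
\]
This gives the bounds required in Lemma \ref{layers}; for $i=0$ use $N_k\le e^{\om(\la_0)}\uN_k(\la_0)$. Taking $x=b\in E$, it also gives $D^kg_i(b)\to D^kf_b(b)$. So Lemma \ref{layers} applies.
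\end{proof}

\section{The extension theorem}

\subsection{Preliminaries}

An iterated Taylor polynomial of order $p=\Si(\la)$ is useful on a ball of radius about $p/\la$, whereas the cut-off functions of Lemma \ref{moll} need the radius $\ta(\la)$. If \eqref{snq2} fails, these radii are not comparable. We therefore average the polynomials against a kernel without compact support. Put $\Omega_\la:=\{d<\ta(\la)/32\}$.

\begin{proposition}\label{approx}
To each jet $F$ with $[F]^N<\infty$ one can assign functions $g_\la\in C^\infty(\R^n)$, $\la\ge\nu_1$, depending linearly on $F$, such that for $[F]^N\le1$, $\mu\ge\la\ge\nu_1$, and $k\in\N$,
\begin{alignat}{2}
|D^kg_\la|&\le C^{k+1}N_k&&\quad\text{on }\Omega_\la,\label{a1}\\
|D^k(g_\mu-g_\la)|&\le C^{k+1}\uN_k(\la)&&\quad\text{on }\Omega_\mu,\label{a2}
\end{alignat}
and $D^kg_\la\to F^k$ on $E$ as $\la\to\infty$.
\end{proposition}

\begin{proof}
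Put $p:=\Si(\la)\ge1$ and $\et:=p/(32\la)$. Let $Z$ be the set of ends of chains of order $p$. Choose a sequence of such chains whose ends are dense in $Z$. For $y\in\R^n$ let $c(y)$ be the first of them whose end $z(y)$ satisfies $|y-z(y)|<\on{dist}(y,Z)+\et$. Then $P_y:=T_{c(y)}F$ is a Borel function of $y$.

Let $K:=s_{M,a}/\int s_{M,a}$ with $M=2p+2$ and $a=2\sqrt n/\et$, and define
\[
g_\la(x):=\int_{\R^n}K(x-y)P_y(x)\,dy.
\]
By \eqref{C1} and \eqref{C2}, the coefficients of $P_y$ are $O((1+|y|)^p)$. So Lemma \ref{sinc} allows us to differentiate under the integral. From now on let $[F]^N\le1$.

\begin{claim*}
If $c$ is any chain of order $p$ with end $z$, and $|x-z|\le\et$, then
\begin{equation}\label{claim}
|D^k(g_\la-T_cF)(x)|\le C^{k+1}\uN_k(\la),\quad k\in\N.
\end{equation}
\end{claim*}

Let us first derive the proposition. The last assertion follows by taking for $c$ the one-element chain at $x\in E$, since $\uN_k(\la)\to0$ and $p\to\infty$.

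Let $x\in\Omega_\mu$ and $q:=\Si(\mu)\ge p$. By \eqref{reach} there is a chain of order $q$ whose end $x_q$ satisfies $|x-x_q|\le q/(32\mu)$. We prolong it by the points
\[
x_k:=x+\frac kq(x_q-x),\quad k=q-1,\dots,0.
\]
This is allowed, since the steps have length at most $1/\mu\le1/\nu_q$. Let $Q_k$ be the iterated Taylor polynomial of order $k$ so obtained, and $Q_{-1}:=0$. Then $|Q_0|\le1$, and $Q_k-Q_{k-1}=(D^kQ_k)(\cdot-x_{k-1})^k/k!$ for $k\ge1$. As $|x-x_k|\le k/(32\mu)$, condition \eqref{C1} gives, for $j\le k\le q$,
\[
|D^j(Q_k-Q_{k-1})(x)|\le N_k(4\mu)^{j-k}e^{k/8}\le4^j2^{-k}N_k\mu^{j-k}.
\]
For $j>k$ the left-hand side vanishes. The sequence $k\mapsto N_k\mu^{j-k}$ decreases for $k\le q$. Hence it is at most $N_j$ for $j\le k\le q$, and at most $\uN_j(\la)$ for $\max(j,p)\le k\le q$. Summing over $k$, we get
\[
|D^jQ_q(x)|\le2\cdot4^jN_j,\qquad|D^j(Q_q-Q_p)(x)|\le4^j\uN_j(\la).
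\]
The claim applies at $x$ to $g_\mu-Q_q$ and, since $|x-x_p|\le p/(32\mu)\le\et$, also to $g_\la-Q_p$. In view of $\uN(\mu)\le\uN(\la)\le N$, we obtain \eqref{a1} for $\mu$, as well as \eqref{a2}.

\medskip
\emph{Proof of the claim.} Let $y\in\R^n$ and $r:=|z-z(y)|$. Since $z\in Z$,
\[
r\le2|y-z|+\et\le2|x-y|+3\et.
\]
Let $0<s\le2\la$. By \eqref{C1}, \eqref{C2}, and $\nu_{p+1}>\la$, we have $|D^j(P_y-T_cF)(z)|\le2N_ps^{j-p}e^{sr}$ for $j\le p$. Expanding this polynomial at $z$, we find
\[
|D^j(P_y-T_cF)(x)|\le2N_ps^{j-p}e^{s(r+\et)}.
\]
Put $t(w):=\max(1,|w|/\et)$ and choose $s=2\la/t(x-y)$. Then $s(r+\et)\le12\la\et=3p/8$. Since $e^{3/8}<3/2$,
\begin{equation}\label{poly}
|D^j(P_y-T_cF)(x)|\le2^{j+1}(3/4)^pN_p\la^{j-p}\,t(x-y)^p,
\end{equation}
and this is trivially true for $j>p$.

On the other hand, $t(w)\le\prod_l\max(1,a|w_l|/2)$, $M-p\ge2$, and $aM\le256\sqrt n\,\la$. As $\int_\R\min(1,2/(a|\xi|))^2d\xi=8/a$, Lemma \ref{sinc} implies
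\begin{equation}\label{kernel}
\int|D^kK(w)|\,t(w)^p\,dw\le(8\sqrt M)^n(256n\la)^k.
\end{equation}
Now $g_\la-T_cF=\int K(\cdot-y)(P_y-T_cF)\,dy$. By \eqref{poly}, \eqref{kernel}, and the Leibniz rule,
\[
|D^k(g_\la-T_cF)(x)|\le2(3/4)^p\big(8\sqrt{2p+2}\big)^n(256n+2)^kN_p\la^{k-p}.
\]
The factor $(3/4)^p(8\sqrt{2p+2})^n$ is bounded in $p$. So \eqref{claim} follows from \eqref{under}.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}[Extension theorem]\label{main}
There is a constant $C=C(n)$ such that, for every weight sequence $N$, every $\rh>0$, every non-empty closed $E\subseteq\R^n$, and every jet $F$ on $E$,
\[
\frac1C\,\|F\|^N_{E,C\rh}\ \le\ [F]^N_\rh\ \le\ 4\sup_{a,b\in E}\|F\|^N_{\{a,b\},\rh/256}\ \le\ 4\,\|F\|^N_{E,\rh/256}.
\]
Moreover, there is a linear map $F\mapsto f$ on the space of jets with $[F]^N_\rh<\infty$ such that $j^\infty_Ef=F$ and $\|f\|^N_{C\rh}\le C[F]^N_\rh$.
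\end{theorem}

\begin{proof}
Replacing $N$ by $N[\rh]$, we may assume $\rh=1$. The third inequality is trivial.

\medskip
\emph{The second inequality.} Let $c,c'$ be chains of order $p$ which start at $a,b$ and end at $z,z'$. Let $f$ have the jet $F$ at $a$ and $b$. By homogeneity we may assume $\|f\|^N_\ep\le1$. We have $T_cF=T_cf$ and $T_{c'}F=T_{c'}f$. So \eqref{t1} gives \eqref{C1} with $A=2$.

Put $m=p-j$, $r=|z-z'|$, and $\de=1/(6\nu_{p+1})$. Then
\[
\sum_{i=0}^m\de^{m-i}\frac{r^i}{i!}\le(e\de)^m+(m+1)\frac{r^m}{m!}.
\]
Indeed, the sum is at most $\de^me^{r/\de}$, which settles the case $r\le m\de$, and for $r\ge m\de$ its terms increase with $i$. We have $e\de\le1/(2\nu_{p+1})$ and $(p+1)\ep^p\le1$. Thus \eqref{t2} for $c$ at $y=z'$, together with \eqref{t1} for $c'$, gives \eqref{C2} with $A=4$.

\medskip
\emph{The first inequality.} Let $[F]^N\le1$ and let $g_\la$ be as in Proposition \ref{approx}. If $N$ is quasianalytic, then $\Omega_\la=\R^n$. By \eqref{a2}, $g_\la$ converges uniformly with all derivatives as $\la\to\infty$. By \eqref{a1}, the limit is the desired extension.

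Let $N$ be non-quasianalytic. Put $r_i:=2^{-i}\ta(\nu_1)/32$ and define $\mu_i\ge\nu_1$ by $\ta(\mu_i)=32r_i$, so that $U_i=\Omega_{\mu_i}$. Let $\la_0:=\nu_1$ and $\la_i:=\mu_{i-1}$ for $i\ge1$. Then $\ta(\la_i)\le64r_i$. So the functions \eqref{chi} with $\theta_i=\theta(N,\la_i,r_i/8)$ satisfy $|D^k\chi_i|\le(512n)^k\oN_k(\la_i)$. By \eqref{a1}, \eqref{a2}, and $\uN(\la_0)=N$, Lemma \ref{layers} applies to the functions $g_{\mu_i}$, with constants depending only on $n$.

In both cases the extension is linear in $F$.
\end{proof}

\subsection{Traces of Roumieu and Beurling classes}

The Beurling case requires an approximation lemma.

\begin{lemma}\label{synth}
Let $N$ and $L$ be non-quasianalytic, and let $u\in\cB^N_\ep(\R^n)$ be flat on $E$. Then $u$ is a limit, in the norm $\|\cdot\|^N_{18n}$, of functions in $\cB^L_1(\R^n)$ which vanish near $E$.
\end{lemma}

\begin{proof}
For $r=\ta(\la)$ let $\chi:=\theta(N,\la,r/8)*\mathbf 1_{\{d\le3r/4\}}$. By Lemmas \ref{flat} and \ref{moll} and by \eqref{product},
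\[
\|\chi u\|^N_{9n}\le2^{-\Si(\la)}\|u\|^N_\ep\to0\quad\text{as }\la\to\infty.
\]
So it suffices to approximate $w=(1-\chi)u\in\cB^N_{9n}(\R^n)$, which vanishes on $\{d\le5r/8\}$. For $t>0$ choose $\mu$ with $n\ta_L(\mu)\le t$ and put $w_t:=\theta(L,\mu,t)*w$. Then $w_t\in\cB^L_1(\R^n)$, and $w_t$ vanishes near $E$ for small $t$. Each derivative of $w_t$ converges uniformly to that of $w$ as $t\to0$, and $\|w_t\|^N_{9n}\le\|w\|^N_{9n}$. Hence $\|w_t-w\|^N_{18n}\to0$.
\end{proof}

\begin{theorem}[Description of the trace]\label{matrix}
Let $\fN$ be any weight matrix and $F$ a jet on a non-empty closed set $E\subseteq\R^n$. The following are equivalent:
\begin{enumerate}
\item $F$ has an extension in $\cB^{\{\fN\}}(\R^n)$.
\item $\sup_{a,b\in E}\|F\|^N_{\{a,b\},\rh}<\infty$ for some $N\in\fN$ and some $\rh>0$.
\item $[F]^N_\rh<\infty$ for some $N\in\fN$ and some $\rh>0$.
\end{enumerate}
The same holds for $\cB^{(\fN)}(\R^n)$, with ``some'' replaced by ``all''.
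\end{theorem}

\begin{proof}
By Theorem \ref{main}, only the following remains to be shown. If $F$ has an extension in each $\cB^N_\rh(\R^n)$, then it has one in their intersection.

If some $N\in\fN$ is quasianalytic, then the extension in $\cB^N_\ep(\R^n)$ is unique, by Lemma \ref{flat}. It therefore lies in all smaller steps, and we are done.

Otherwise let $(N^m)$ be decreasing and coinitial in $\fN$, and put $L^m:=N^m[4^{-m}]$. We construct extensions $f_m\in\cB^{L^m}_\ep(\R^n)$ of $F$ such that
\[
\|f_{m+1}-f_m\|^{L^m}_{18n}\le2^{-m}.
\]
Given $f_m$, take any extension $h\in\cB^{L^{m+1}}_\ep(\R^n)$. By Lemma \ref{synth} there is $v\in\cB^{L^{m+1}}_\ep(\R^n)$, flat on $E$, with $\|h-f_m-v\|^{L^m}_{18n}\le2^{-m}$. Set $f_{m+1}:=h-v$. The limit of the $f_m$ extends $F$ and belongs to $\cB^{L^m}_{18n}(\R^n)$ for every $m$, hence to $\cB^{(\fN)}(\R^n)$.
\end{proof}

\section{Extension operators}

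The linear map in Theorem \ref{main} depends on $N$ and $\rh$. We now ask for one operator on the whole trace space. On a quasianalytic class $j^\infty_E$ is injective and the question is void.

\subsection{Reduction to a point}

\begin{theorem}\label{point}
Let $\fN$ be a non-quasianalytic weight matrix. If $\{0\}\subseteq\R^n$ admits an extension operator of class $\cB^{[\fN]}$, then so does every non-empty closed set $E\subseteq\R^n$.
\end{theorem}

\begin{proof}
In the Beurling case let $L^m=N^m[4^{-m}]$, with $(N^m)$ decreasing and coinitial in $\fN$. In the Roumieu case let $L^m=N^m[m]$, with $(N^m)$ increasing and cofinal. Let $G$ be the map from Proposition \ref{glue}, and let $S$ be an extension operator on $\{0\}$. By continuity, we have estimates
\begin{equation}\label{cont}
\|Sj^\infty_{\{0\}}u\|^{L^m}_\ep+\|u\|^{L^m}_\ep\le A\|u\|^{L^{m'}}_1,\quad u\in\cB^{[\fN]}(\R^n).
\end{equation}
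In the Beurling case, for each $m$ there are such $m'$ and $A$. In the Roumieu case, for each $m'$ there are such $m$ and $A$.

For $F=j^\infty_Ef$ and $a\in E$, regard $F(a)$ as a jet at $0$ and put $f_a:=(S(F(a)))(\cdot-a)$. This function depends only on $F$, and linearly so. Moreover, $f_a-f$ is flat at $a$. By translation invariance, \eqref{cont}, and Lemma \ref{flat}, the family $(f_a)$ is $L^m$-coherent with constant $2A\|f\|^{L^{m'}}_1$. So $TF:=G((f_a))$ extends $F$, and
\[
\|Tj^\infty_Ef\|^{L^m}_{C2^m}\le2AC_m\|f\|^{L^{m'}}_1.
\]
In the Roumieu case this shows that $T\circ j^\infty_E$ is continuous, and hence so is $T$. The same is true in the Beurling case, since there the norms $\|\cdot\|^{L^m}_{C2^m}=\|\cdot\|^{N^m}_{C2^{-m}}$ form a fundamental system.
\end{proof}

\subsection{Characterization for Denjoy--Carleman classes}

We begin with the point. In one variable, extension operators on the sequence spaces $\cB^{[N]}(\{0\})$ were characterized by Petzsche \cite{P}. We give a direct construction in $n$ variables.

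\begin{lemma}\label{borel}
If $N$ satisfies \eqref{snq}, then $j^\infty_{\{0\}}:\cB^{(N)}(\R^n)\to\cB^{(N)}(\{0\})$ has a continuous linear right inverse. Moreover, there is $B\ge1$ such that, for every $\rh>0$, each jet at $0$ with $|F^k|\le\rh^kN_k$ for all $k$ has an extension with $\|f\|^N_{B\rh}\le2$. If $N$ also satisfies \eqref{rapid}, then a continuous linear right inverse exists in the Roumieu case as well.
\end{lemma}

\begin{proof}
Put $r_k:=k/\nu_k$ for $k\ge1$. By \eqref{snq}, $\ta(\nu_k)\le A_1r_k$ for some $A_1$. By \eqref{snq2}, $\ta'(\la)=-\Si(\la)/\la^2\le-\ta(\la)/(A_0\la)$ for almost all $\la\ge\nu_1$. Thus $\ta(\ell\la)\le\ell^{-1/A_0}\ta(\la)$ for $\ell\ge1$, and there are $\ell_m\ge1$ with
\[
\ta(\ell_m\nu_k)\le4^{-m}r_k,\quad k,m\ge1.
\]
We have $\oN_j(\ell\la)\le\ell^{\Si(\ell\la)}\oN_j(\la)$ and $\Si(\ell\nu_k)\le\ka(\ell\nu_k)\le\ell A_1k$. Let $\psi_k$ be the convolution of $\mathbf 1_{\{|x|\le3r_k/4\}}$ with all the measures $\theta(N,\ell_m\nu_k,2^{-m}r_k/8)$, $m\ge1$. Then $\psi_k=1$ near $0$, $\supp\psi_k\subseteq\{|x|\le r_k\}$, and
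\[
|D^j\psi_k|\le B_m^k(8n2^{-m})^j\oN_j(\nu_k),\quad\text{where }B_m:=\ell_m^{\ell_mA_1}.
\]
For a jet $F$ at $0$ put $u_k(x):=F^kx^k/k!$ and $SF:=F^0+\sum_{k\ge1}\psi_ku_k$.

Suppose that $|F^k|\le\rh^kN_k$ for all $k$. For $|x|\le r_k$ and $j\le k$,
\[
|D^ju_k(x)|\le(e\rh)^kN_k\nu_k^{j-k}=(e\rh)^k\uN_j(\nu_k)\le(2^me\rh)^k2^{-mj}\uN_j(\nu_k),
\]
while $D^ju_k=0$ for $j>k$. By \eqref{product}, for all $j$ and $m$,
\begin{equation}\label{term}
|D^j(\psi_ku_k)|\le(2^meB_m\rh)^k(9n2^{-m})^j\uN_j(\nu_k).
\end{equation}
If $\rh=(2^{m+1}eB_m)^{-1}$, then summation gives $\|SF\|^N_{9n2^{-m}}\le2$, and $SF$ extends $F$. This proves the first assertion. The second follows from the case $m=1$ by a dilation.

Finally, \eqref{rapid} says that $K^k\uN_j(\nu_k)\le\si^{j+1}N_j$ for $j\le k$. If we take $\si\ge K$, this also holds for $j>k$. Given $\rh\ge1$, use it with $K=4eB_1\rh$ in \eqref{term} for $m=1$. We get $\|SF\|^N_{9n\si}\le2\si$.
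\end{proof}

The converse rests on the next lemma. It tests an operator on a wave packet placed so close to $E$ that the trace determines it in one norm, but so far from $E$ that it can be cut off cheaply in another.

\begin{lemma}\label{packet}
Let $N$ be non-quasianalytic and $E\ne\R^n$. Let $T:j^\infty_E\cB^{(N)}(\R^n)\to C^\infty(\R^n)$ be a right inverse of $j^\infty_E$ such that
\begin{equation}\label{two}
\|Tj^\infty_Eu\|^N_{\si_i}\le A\|u\|^N_{3n\rh_i},\quad u\in\cB^{(N)}(\R^n),\ i=1,2,
\end{equation}
where $A\ge1$, $0<\rh_1\le\rh_2$, and $\si_i\ge3n\rh_i$. Put $\gamma:=2^{-13}n^{-1/2}$. Then, for all sufficiently large $\la$,
\begin{equation}\label{key}
\frac{\gamma\la}{\si_1}\,\ta\Big(\frac\la{\rh_1}\Big)\le\Phi(\la):=\ka\Big(\frac\la{\rh_2}\Big)+\om\Big(\frac\la{\rh_2}\Big)-\om\Big(\frac\la{4\si_2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{key} fails for some large $\la$. Let $M$ be the least even integer with $M\ge\Phi(\la)+\log(4A)$. Since $\Phi(\la)\ge\Si(\la/\rh_2)\to\infty$, we have $M\le2\Phi(\la)$, and so
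\begin{equation}\label{near}
16\sqrt n\,M/\la\le\ep\,\ta(\la/\rh_1)/\si_1.
\end{equation}
In particular, $R:=12\sqrt n\,M/\la$ is small, and therefore a value of the function $d$. After a translation we may assume $d(0)=R$. Choose $a\in E$ with $|a|=R$, and put
\[
f(x):=e^{i\la x_1}s_{M,\la/M}(x),\qquad g:=Tj^\infty_Ef,\qquad k:=\Si(\la/(4\si_2)).
\]
Note that $k\le\Si(\la/\rh_1)$ and $k\le\ka(\la/\rh_2)\le M$. By Lemma \ref{sinc},
\begin{equation}\label{fest}
|D^jf|\le(2n\la)^j\ \text{ on }\R^n,\qquad|D^jf|\le e^{-M}(2n\la)^j\ \text{ on }\{|x|\ge R/2\}.
\end{equation}
Thus $f\in\cB^{(N)}(\R^n)$ and $\|f\|^N_{3n\rh_1}\le e^{\om(\la/\rh_1)}$.

\medskip
\emph{Upper bound for $D^kg$.} Let $\chi$ be the convolution of $\mathbf 1_{\{|x|\ge3R/4\}}$ with $\theta(N,\la/\rh_2,R/8)$ and with the measures $\theta(N,\mu_m,2^{-m}R/8)$, $m\ge1$, where $\ta(\mu_m)\le4^{-m}R$. The latter factors ensure that $\chi\in\cB^{(N)}(\R^n)$. We have $\chi=0$ on $\{|x|<R/2\}$ and $\chi=1$ on $\{|x|>R\}$, whence $j^\infty_E(\chi f)=j^\infty_Ef$. Since $\ta(\la/\rh_2)\le\rh_2M/\la$,
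\[
|D^j\chi|\le(n\rh_2)^j\oN_j(\la/\rh_2).
\]
Together with \eqref{fest} and $\la^j\le\rh_2^j\oN_j(\la/\rh_2)$, this gives $\|\chi f\|^N_{3n\rh_2}\le e^{\om(\la/\rh_2)-M}$. By \eqref{two} and the choice of $M$, we get $\|g\|^N_{\si_2}\le\frac14e^{\om(\la/(4\si_2))}$. By the choice of $k$, it follows that
\begin{equation}\label{upper}
\sup|D^kg|\le\tfrac14(\la/4)^k.
\end{equation}

\medskip
\emph{Lower bound for $D^kg$.} The function $u=g-f$ is flat at $a$, and $\|u\|^N_{\si_1}\le2Ae^{\om(\la/\rh_1)}$. We apply Lemma \ref{flat}, with $j=0$ and the parameter $\la/\rh_1$, to $x\mapsto u(a+\ep x/\si_1)$. For large $\la$ it yields
\[
|u(x)|\le2A\,2^{-\Si(\la/\rh_1)}\le\frac1{2(k+1)}\quad\text{ if }|x-a|\le\ep\,\ta(\la/\rh_1)/\si_1.
\]
By \eqref{near}, this holds at the points $y_l:=(l-\lfloor k/2\rfloor)\frac\pi\la e_1$, $0\le l\le k$. The numbers $(-1)^{l-\lfloor k/2\rfloor}f(y_l)$ are non-negative, and the one with $l=\lfloor k/2\rfloor$ equals $1$. Estimating a $k$-th difference by the $k$-th derivative, we find
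\[
\Big(\frac\pi\la\Big)^k\sup|D^kg|\ge\Big|\sum_{l=0}^k(-1)^l\binom klg(y_l)\Big|\ge\binom k{\lfloor k/2\rfloor}-\frac{2^k}{2(k+1)}\ge\frac12.
\]
This contradicts \eqref{upper}.
\end{proof}

\begin{theorem}[Characterization of extension operators]\label{char}
Let $N$ be a non-quasianalytic weight sequence, and let $\emptyset\ne E\ne\R^n$ be closed.
\begin{enumerate}
\item $E$ admits an extension operator of class $\cB^{(N)}$ if and only if $N$ satisfies \eqref{snq}.
\item $E$ admits an extension operator of class $\cB^{\{N\}}$ if and only if $N$ satisfies \eqref{snq} and \eqref{rapid}.
\end{enumerate}
Whenever the operator exists, its domain is the space $\cB^{[N]}(E)$ of all Whitney jets.
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemma \ref{borel} and Theorem \ref{point}.

\medskip
\emph{Necessity of \eqref{snq}.} An extension operator satisfies the hypotheses of Lemma \ref{packet} with $\rh_2\ge2\si_1/\gamma$. In the Beurling case take $\si_2=1$, then $\rh_2$ small, then $\si_1=\gamma\rh_2/2$, and then $\rh_1$ small. In the Roumieu case take $\rh_1=1$, then $\si_1$ large, then \emph{any} $\rh_2\ge2\si_1/\gamma$, and then $\si_2$ large.

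Put $\mu=\la/\rh_1$ and $t=\la/\rh_2\le\mu$. We have $\ka(t)=\sum_k\min(1,t/\nu_k)\le\Si(\mu)+t\ta(\mu)$. So \eqref{key} gives
\[
2t\ta(\mu)\le\Si(\mu)+t\ta(\mu)+\Si(\mu)\log(4\si_2/\rh_2)
\]
for large $\mu$. As $t/\mu$ is constant, this implies \eqref{snq2}.

\medskip
\emph{Necessity of \eqref{rapid}.} We are in the Roumieu case, with $\rh_1=1$ and $\si_1$ fixed. By \eqref{snq2}, $\ka(t)\le A_0\Si(t)\le A_0(\om(et)-\om(t))$ for $t\ge\nu_1$. Put $\de:=\gamma/(A_0\si_1)$. Then \eqref{key} shows that for each $\rh_2\ge2\si_1/\gamma$ there is $\si_2$ with
\[
\de\,\Si(\la)\le\om(e\la/\rh_2)-\om(\la/(4\si_2))\quad\text{ for large }\la.
\]
We use this $m$ times, each time taking the new $\rh_2$ larger than $4e$ times the previous $\si_2$. The intervals $[\la/(4\si_2),e\la/\rh_2]$ are then disjoint and lie in $[\la/\si,\la]$ for some $\si=\si(m)$. Adding up, we get $m\de\,\Si(\la)\le\om(\la)-\om(\la/\si)$ for large $\la$.

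Let $\la=\nu_k$. Then $\Si(\la)\ge k$, $e^{\om(\la)}=\nu_k^k/N_k$, and $e^{\om(\la/\si)}\ge(\nu_k/\si)^j/N_j$. Hence
\[
e^{m\de k}N_k\le\si^jN_j\,\nu_k^{k-j}
\]
for all large $k$ and all $j$. Since $m$ is arbitrary, \eqref{rapid} follows, after enlarging $\si$ to account for the finitely many remaining $k$.

\medskip
\emph{The domain.} Assume \eqref{snq}, and let $F$ satisfy \eqref{W1} and \eqref{W2} with $A=1$. By Lemma \ref{borel} there are functions $f_a$ with the jet $F(a)$ at $a$ and $\|f_a\|^N_{B\rh}\le2$. Write
\[
f_a-f_b=(f_a-T^{p-1}_aF)+(T^{p-1}_aF-T^{p-1}_bF)+(T^{p-1}_bF-f_b).
\]
We apply Taylor's formula to the outer terms, and expand the middle term at $b$ using \eqref{W2}. For $|x-a|,|x-b|\le r$ and $j<p$ this gives
\[
|D^j(f_a-f_b)(x)|\le5(B\rh)^pN_p\frac{(3r)^{p-j}}{(p-j)!}.
\]
The sequence $L:=N[e^{3A_0}B\rh]$ satisfies \eqref{snq2} with the same $A_0$. For $\la\ge L_1$, $p=\Si_L(\la)$, and $r=\ta_L(\la)\le A_0p/\la$, the right-hand side is at most $5L_p\la^{j-p}$. For $j\ge p$ the left-hand side is at most $4L_j$. By \eqref{under}, $(f_a)$ is $L$-coherent.

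So Proposition \ref{glue} provides an extension of $F$ in $\cB^N_{B'\rh}(\R^n)$, where $B'$ does not depend on $\rh$. By Theorem \ref{matrix}, $\cB^{[N]}(E)=j^\infty_E\cB^{[N]}(\R^n)$ in both cases. The topologies agree by the open mapping theorem.
\end{proof}

\subsection{Examples}

\begin{example}
Let $N_k=q^{k^2}$ with $q>1$. Then \eqref{snq} holds. So does \eqref{rapid}, because $N_j\nu_k^{k-j}/N_k=q^{(k-j)(k-j-1)}$. Hence every closed set admits extension operators of both types.

If $N$ has moderate growth, then $\nu_k/N_k^{1/k}$ is bounded \cite[Lemma 2.2]{RS17}, and \eqref{rapid} fails at $j=0$. For such non-quasianalytic $N$, no closed set $\emptyset\ne E\ne\R^n$ admits an operator of Roumieu type.
\end{example}

\begin{example}
Let $\nu_k=k\log^2(k+1)$. Then $N$ is non-quasianalytic and violates \eqref{snq}. So no closed set $\emptyset\ne E\ne\R^n$ admits an extension operator of either type.

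This sequence also shows that two points cannot be replaced by one in Theorem \ref{matrix}, even for Whitney jets. Let $d_i=2^{-i}$, $E=\{0\}\cup\{d_i:i\ge1\}\subseteq\R$, and $\de_i:=\inf_pN_pd_i^p/p!$. Define $F^0(d_i)=\de_i$, $F^0(0)=0$, and $F^k=0$ for $k\ge1$. Then $F$ satisfies \eqref{W1} and \eqref{W2} with $A=1$ and $\rh=2$. At each point it is the jet of a constant in $[0,1]$.

Suppose that $F$ had an extension $f\in\cB^N_\si(\R)$. For large $i$ choose $\la$ with $\ta(\la)=\si d_i/\ep$, and put $p=\Si(\la)$. Lemma \ref{flat} gives $\de_i\le2^{-p}\|f\|^N_\si$. Since $\ta(\la)\ge1/\log(p+2)$, we have $p+2\ge\exp(\ep/(\si d_i))$. On the other hand, $\de_i$ is the product of those numbers $d_i\log^2(k+1)$, $k\ge1$, which are less than $1$. So $\log(1/\de_i)\le\exp(d_i^{-1/2})\log(3/d_i)$. These estimates are incompatible for large $i$.
\end{example}

\end{document}
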